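# The Monoidal Grothendieck Construction of Network Models up to Homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The monoidal Grothendieck construction turns a network model into a symmetric monoidal category, and hence into an operad. Its known extension to ∞-categories needs homotopy coherent input. We show that ordinary input suffices. Monoid-valued network models with a marked submodel present every symmetric monoidal ∞-category over the base that has an essentially surjective symmetric monoidal section and discrete scalars, and this is an equivalence of homotopy theories. The condition on scalars is necessary, and we determine exactly which symmetric monoidal groupoids can serve as the base. We also show that free network models, given by graph products over Kneser graphs, remain free among homotopy coherent ones.

## 1 Introduction

Take a kind of network that can be overlaid and placed side by side, and declare that overlaying certain networks can be undone. If we remember the ways in which two sequences of such moves agree, the networks on a given set of vertices form a space. This paper determines which systems of spaces arise in this way.

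### Network Models and Fibrations

Let $\mathcal X$ be a small symmetric monoidal groupoid with unit $I$. A **network model** on $\mathcal X$ is a lax symmetric monoidal functor $F\colon\mathcal X\to(\mathsf{Mon},\times)$. We write $\sqcup$ for its laxator. When $\mathcal X$ is the free symmetric monoidal category $\mathsf S(C)$ on a set of colors, these are the monoid-valued network models of [BFMP].

The central construction of Moeller's thesis [Mo, §§2.4, 5.4], based on [BFMP, MV], makes $\int F$ a symmetric monoidal category. Its underlying operad is the network operad of $F$. The projection $\int F\to\mathcal X$ has a symmetric monoidal section, and $F$ can be recovered from these data.

Accordingly, define a **network fibration** to be a symmetric monoidal ∞-category $\mathcal A$ with a factorization
$$\mathcal X\xrightarrow{\ s\ }\mathcal A\longrightarrow\mathcal X$$
of the identity by symmetric monoidal functors, where $s$ is essentially surjective. Its **scalars** are the space of endomorphisms of $sI$ over $1_I$.

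The monoidal Grothendieck construction for ∞-categories [HA, Hi1, Ra] classifies network fibrations by **∞-network models**. These are coherent lax symmetric monoidal functors from $\mathcal X$ to $E_1$-monoids in spaces. We replace this coherent input by sets and equations.

A **marked network model** is a network model $F$ with a submodel $W$. Inverting $W$ in the ∞-categorical sense gives a network fibration $(\int F)[W^{-1}]$. For trivial $W$ this is the original construction. A map of marked network models is a **weak equivalence** if it induces an equivalence of these fibrations.

**Theorem 1.1.** *The network fibration $(\int F)[W^{-1}]$ always has discrete scalars. The following conditions on $\mathcal X$ are equivalent.*

- **(a)** *$\mathcal X$ is a Kneser groupoid (Definition 2.2).*
- **(b)** *The functor $(F,W)\mapsto(\int F)[W^{-1}]$ induces an equivalence of ∞-categories*
$$\{\text{marked network models}\}[\text{weak equivalences}^{-1}]\ \simeq\ \{\text{network fibrations with discrete scalars}\}.$$
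- **(c)** *Every network fibration with contractible scalars is equivalent to some $(\int F)[W^{-1}]$.*

*These conditions hold for $\mathsf S(C)$, for every set $C$.*

Thus a network fibration over $\mathsf S(C)$ comes from an ordinary marked network model if and only if the endomorphism space of its unit is discrete.

### Free Network Models

Moeller builds free network models as graph products over Kneser graphs [Mo, §3.3]. We show that this method gives a much stronger universal property. Call an object of $\mathcal X$ **positive** if it is not $\otimes$-invertible. Embeddings and their disjointness are defined in Section 2.

**Theorem 1.2.** *Let $\mathcal X$ be a Kneser groupoid, $x$ a positive object and $M$ a monoid. Let $\Gamma_{M,x}(y)$ be the graph product of copies of $M$ over the graph whose vertices are the embeddings $x\to y$ and whose edges are the disjoint pairs. Then for every ∞-network model $G$, restriction is an equivalence*
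$$\mathrm{Map}(\Gamma_{M,x},G)\simeq\mathrm{Map}(M,G(x)).$$

### Related Work

The correspondence of [MV] has also been extended, for discrete fibrations, to other operads [HS]. Arakawa [Ar], building on work of Thomason and Mandell, showed that symmetric monoidal relative categories model all symmetric monoidal ∞-categories. His presentations introduce new objects. Ours have exactly the objects of $\mathcal X$, with strict operations on the fibres.

For a single monoid, the prototype is McDuff's theorem that every connected space is the classifying space of a discrete monoid [Mc]. One cannot apply it objectwise, because by Eckmann–Hilton no such construction is lax monoidal. The obstruction on scalars is of the kind found by Lewis [Le], and avoiding it in positive degrees is familiar from diagram spaces [SS]. We do not treat category-valued network models, or bases with noninvertible morphisms.

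### Outline

Sections 2 and 3 introduce Kneser groupoids and localization. Section 4 proves Theorem 1.2. Sections 5 and 6 prove (a)⇒(b), by passing from coherent models to simplicial ones and then to ordinary ones. The implication (b)⇒(c) is immediate, and Section 7 proves (c)⇒(a). Section 8 gives examples. The background results (A1)–(A6) are stated in the appendix.

## 2 Kneser Groupoids

We may assume that $\mathcal X$ is strict. Let $U(x,y)$ be the groupoid of pairs $(z,\ f\colon x\otimes z\to y)$. A morphism $(z,f)\to(z',f')$ is a map $h\colon z\to z'$ with $f'(1\otimes h)=f$. An **embedding** $x\to y$ is an isomorphism class $[z,f]$.

With composition $[z',f'][z,f]=[z\otimes z',f'(f\otimes1)]$, the embeddings form Quillen's symmetric monoidal category $\mathcal U=\langle\mathcal X,\mathcal X\rangle$ [Gr]. Every invertible object is initial in $\mathcal U$, and no positive object embeds in an invertible one.

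There are canonical embeddings $\iota_i\colon x_i\to x_1\otimes\dots\otimes x_n$. The **restrictions** of an embedding $j$ out of this tensor product are the $j\iota_i$. Two embeddings $x_1\to y$ and $x_2\to y$ are **disjoint** if they are the restrictions of an embedding $x_1\otimes x_2\to y$. Disjointness is symmetric and is stable under precomposition and postcomposition.

The next description is of the type used for algebraic quantum field theories in [BSW].

**Lemma 2.1.** *Network models are the same as functors $\mathcal U\to\mathsf{Mon}$ under which disjoint embeddings have commuting images.*

*Proof.* Given $F$, put $[z,f]_*g=F(f)(g\sqcup1)$. This is well defined and functorial by naturality, associativity and unitality of $\sqcup$. Since $\sqcup$ is a homomorphism,
$$g\sqcup h=(\iota_{1*}g)(\iota_{2*}h)=(\iota_{2*}h)(\iota_{1*}g).$$
Conversely, for a functor with the commutation property, this formula defines a natural, associative, unital and symmetric family of homomorphisms. The constructions are inverse because $[z,f]=[I,f]\iota_1$. ∎

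**Definition 2.2.** We call $\mathcal X$ a **Kneser groupoid** if:

- **(K1)** each functor $x\otimes-$ is faithful;
- **(K2)** for $n\ge2$ and positive $x_1,\dots,x_n$, any pairwise disjoint embeddings $x_i\to y$ are the restrictions of exactly one embedding $x_1\otimes\dots\otimes x_n\to y$;
- **(K3)** no embedding with positive domain is disjoint from itself.

Condition (K1) says that each $U(x,y)$ is equivalent to a set. It is automatic for invertible $x$.

**Example 2.3 (Colored finite sets).** In $\mathsf S(C)$, embeddings are color-preserving injections. Two are disjoint exactly when their images are. So $\mathsf S(C)$ is a Kneser groupoid.

**Example 2.4 (Projective modules).** Take finitely generated projective modules over a ring, with isomorphisms and direct sum. An embedding is a pair of linear maps $(i,r)$ with $ri=1$. An embedding of a direct sum is a family $(i_a,r_a)$ with $r_ai_b=\delta_{ab}$. So this is a Kneser groupoid. In contrast, the discrete groupoid $(\mathbb N,+)$ fails (K3).

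In a Kneser groupoid, the following set plays the role of the vertex set of $y$. Let $V(y)$ be the set of embeddings into $y$ with positive domain. It is nonempty exactly when $y$ is positive.

**Lemma 2.5.** *If $\mathcal X$ is Kneser, every embedding $y\to y'$ induces an injection $V(y)\to V(y')$. Disjoint embeddings induce injections with disjoint images.*

*Proof.* For injectivity it suffices to treat $\iota_1\colon y\to y\otimes z$ with $z$ positive. Suppose $j=[c,f]$ and $j'=[c',f']$ lie in $V(y)$ and $\iota_1j=\iota_1j'$. Then $j\otimes1_z$ and $j'\otimes1_z$ have the same restrictions, so they agree by (K2). Thus some $h\colon c\to c'$ satisfies $(f'(1\otimes h))\otimes1_z=f\otimes1_z$. By (K1), $j=j'$.

An element in the images of two disjoint embeddings would be disjoint from itself, contradicting (K3). ∎

## 3 Localizing Network Models

For an ∞-category $\mathcal D$ with finite products, let $\mathrm{Alg}(\mathcal D)$ be the ∞-category of lax symmetric monoidal functors $\mathcal X\to(\mathcal D,\times)$. Let $\mathsf{Spc}$ and $\mathsf{sSpc}$ denote spaces and simplicial spaces. Let $\mathsf{Mon}_\infty\subset\mathsf{sSpc}$ consist of the Segal spaces with contractible space of $0$-simplices. An ordinary monoid $M$ is identified with its nerve $NM$. Put
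$$\mathsf{Net}=\mathrm{Alg}(\mathsf{Mon}),\qquad\mathsf{Net}_\infty=\mathrm{Alg}(\mathsf{Mon}_\infty).$$
The first is a full subcategory of the second, with reflector $\pi_0$.

By (A3), $\mathsf{Net}_\infty$ is equivalent to the ∞-category of network fibrations. The scalars of $G$ are $G(I)$. Write $\mathsf{Net}^\delta_\infty$ for the full subcategory where $G(I)$ is discrete. If $u$ is invertible, then $-\sqcup1\colon G(I)\to G(u)$ is an equivalence, with inverse obtained in the same way from $u^{-1}$.

A **marking** of $G$ is a submodel $W\subseteq\pi_0G$. A superscript $+$ denotes a category of marked objects and marking-preserving maps.

For monoids, $(M,W)\mapsto M[W^{-1}]$ is left adjoint to the fully faithful functor that marks the units. It preserves finite products by (A4). By (A1), objectwise localization is therefore a functor
$$L\colon\mathsf{Net}_\infty^+\to\mathsf{Net}_\infty$$
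with a fully faithful right adjoint. By fibrewise localization (A4), $L(F,W)$ classifies $(\int F)[W^{-1}]$. So Theorem 1.1 is a statement about the restriction of $L$ to $\mathsf{Net}^+$.

**Lemma 3.1.** *If $G(I)$ is discrete, so is $L(G,W)(I)$.*

*Proof.* The monoid $G(I)$ is commutative by the Eckmann–Hilton argument. Every localization of a discrete commutative monoid is discrete, by (A4). ∎

This proves the first assertion of Theorem 1.1.

## 4 Free Network Models

### 4.1 Trace Monoids

A **trace monoid** $\Gamma$ is generated by a set of letters, subject to the commutation of certain pairs of distinct letters. Call an element a **clique** if it is a product, possibly empty, of distinct pairwise commuting letters. Let $\mathrm{Cl}(\Gamma)\subseteq N\Gamma$ consist of the simplices $(t_1,\dots,t_q)$ whose product is a clique.

The next lemma is a directed form of the asphericity of the Salvetti complex of a right-angled Artin group [CD].

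**Lemma 4.1.** *The inclusion $\mathrm{Cl}(\Gamma)\to N\Gamma$ is a Segal equivalence.*

*Proof.* We use the description of traces by heaps [Vi]. The monoid $\Gamma$ is cancellative and graded by length. The occurrences of letters in $t\in\Gamma$ form a finite poset $H(t)$, which is an antichain exactly when $t$ is a clique. The left divisors of $t$ form the lattice $J(t)$ of down-sets of $H(t)$.

Taking successive quotients defines a map $NJ(t)\to N\Gamma$. It identifies the chains containing both $1$ and $t$ with the simplices of product $t$. All other chains go to simplices with shorter product. So, by induction on length, $N\Gamma$ is built from $\mathrm{Cl}(\Gamma)$ by pushouts of the inclusions
$$(\Delta^0\star Q)\cup_Q(Q\star\Delta^0)\ \subseteq\ \Delta^0\star Q\star\Delta^0, \tag{1}$$
where $t$ is not a clique and $Q$ is the nerve of $J(t)\setminus\{1,t\}$.

Let $m$ be the set of minimal elements of $H(t)$. It is a nonempty proper down-set which meets every nonempty down-set. The inequalities $d\supseteq d\cap m\subseteq m$ show that $Q$ is weakly contractible.

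With a simplex $\Delta^r$ in place of $Q$, the map (1) is a Segal equivalence, because $Y_{r+2}\simeq Y_{r+1}\times_{Y_r}Y_{r+1}$ for every Segal space $Y$. In each simplicial degree, both sides of (1) are disjoint unions of points and of sets $Q_i$. Hence both sides preserve colimits in $\mathsf{sSpc}$ over weakly contractible categories. Our $Q$ is such a colimit of simplices, indexed by its category of simplices. So (1) is a Segal equivalence. ∎

### 4.2 The Coherent Free Model

For now $\mathcal X$ need not be Kneser. Let $K$ be a set with a positive object $x_\kappa$ for each $\kappa\in K$.

A **letter** on $y$ is a pair $(\kappa,j)$, where $j\colon x_\kappa\to y$ is an embedding. Let $\Gamma_K(y)$ be the trace monoid on these letters, where two letters commute when their embeddings are disjoint. By Lemma 2.1, $\Gamma_K$ is the free object of $\mathsf{Net}$ on the elements $(\kappa,1)\in\Gamma_K(x_\kappa)$.

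Let $Y=\coprod_\kappa\mathcal X(x_\kappa,-)$. Write $*$ for the terminal algebra and $\mathrm{Sym}$ for the free algebra functor. In $\mathrm{Alg}(\mathsf{sSpc})$, form the pushout
$$Z_K=*\amalg_{\mathrm{Sym}(Y\times\partial\Delta^1)}\mathrm{Sym}(Y\times\Delta^1).$$

The simplex $\Delta^1$ has $q$ nonconstant $q$-simplices. So by (A2), $(Z_K)_q$ is the Day convolution of $*$ with $\mathrm{Sym}(Y\times\{1,\dots,q\})$. The convolution of $*$ with $\mathcal X(x,-)$ is $\mathrm{colim}_z\,\mathcal X(x\otimes z,-)=U(x,-)$. Therefore
$$Z_K(y)_q\simeq\coprod_{n\ge0}\Big(\coprod_{\kappa\in K^n}U(x_{\kappa_1}\otimes\dots\otimes x_{\kappa_n},y)\times\{1,\dots,q\}^n\Big)_{hS_n}. \tag{2}$$
Let $\Phi_K$ be obtained from $Z_K$ by applying the Segal reflector objectwise. It lies in $\mathsf{Net}_\infty$ by (A1) and (A5). By (2), its scalars are contractible.

**Lemma 4.2.** *For a commutative monoid $A$ and $G\in\mathsf{Net}_\infty$,*
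$$\mathrm{Map}(A\times\Phi_K,G)\simeq\mathrm{Map}(A,G(I))\times\prod_\kappa G(x_\kappa).$$
*The first factor consists of maps of commutative algebras in $\mathsf{Mon}_\infty$.*

*Proof.* The reflector preserves products, so the left side is $\mathrm{Map}(NA\times Z_K,G)$. By (A2), $NA\times Z_K$ is the coproduct of $Z_K$ with $NA\times\mathcal X(I,-)$. The latter algebra corepresents $\mathrm{Map}(A,G(I))$.

The algebra of $0$-simplices of $G$ is terminal. So the spaces of maps to $G$ from $*$ and from $\mathrm{Sym}(Y\times\partial\Delta^1)$ are contractible. Hence $\mathrm{Map}(Z_K,G)\simeq\mathrm{Map}(Y\times\Delta^1,G)\simeq\prod_\kappa G(x_\kappa)$. ∎

In particular $\Phi_K$ is free on $K$, and so $\pi_0\Phi_K=\Gamma_K$.

**Proposition 4.3.** *If $\mathcal X$ is Kneser, then $\Phi_K\to\Gamma_K$ is an equivalence.*

*Proof.* By (K1) and (K2), the space in parentheses in (2) is the set of $n$-tuples of pairwise disjoint letters, each carrying a label in $\{1,\dots,q\}$. By (K3) the letters are distinct, so $S_n$ acts freely. Thus $Z_K(y)_q$ is the set of finite sets of pairwise disjoint letters with such labels.

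The map $Z_K\to N\Gamma_K$ preserves generators and $\sqcup$. It therefore sends such a set to $(t_1,\dots,t_q)$, where $t_i$ is the product of the letters labelled $i$. This identifies $Z_K(y)$ with $\mathrm{Cl}(\Gamma_K(y))$. Now apply Lemma 4.1. ∎

*Proof of Theorem 1.2.* By Lemma 2.1, $\Gamma_{M,x}$ is a network model. If $M$ is free on $K$, then $\Gamma_{M,x}=\Gamma_K$ with all $x_\kappa=x$. In this case the theorem follows from Lemma 4.2 and Proposition 4.3.

Every monoid is the realization of a simplicial resolution by free monoids. So it suffices to show that the graph product of copies of $M$ preserves weak equivalences of simplicial monoids $M$.

Each element of a graph product has a reduced expression with nonidentity syllables, unique up to shuffling commuting syllables [FK, Thm. 1.1]. Shuffles never exchange two syllables at the same vertex. Hence the elements with at most $\ell$ syllables are obtained from those with at most $\ell-1$ by attaching copies of $M^\ell$ along the tuples having an identity entry. There is one copy for each shuffle class of reduced sequences of $\ell$ vertices, and the description is natural in $M$. The gluing lemma for simplicial sets finishes the proof. ∎

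For $\mathcal X=\mathsf S(1)$ and $x=2$, embeddings are ordered pairs, so our graph is the Kneser graph $KG_{n,2}$ with every vertex doubled. The model in [Mo, §3.3] uses unordered pairs. It is the quotient in which the generators are fixed by $S_2$.

## 5 Simplicial Network Models

In this section and the next, $\mathcal X$ is Kneser. Let $\mathsf{sNet}^\delta$ be the category of simplicial objects $G$ in $\mathsf{Net}$ for which $G(I)$ is constant. We call a functor a **localization** if it is the universal functor inverting the arrows that it inverts.

**Proposition 5.1.** *Realization $\mathsf{sNet}^\delta\to\mathsf{Net}_\infty^\delta$ is a localization. Every arrow of the target is equivalent to the realization of an arrow.*

*Proof.* Both sides map to the category of commutative monoids by evaluation at $I$. We first compare the fibres over a commutative monoid $A$.

By Lemma 2.1, network models with scalars $A$ form a variety with one sort for each positive object. Its finitely generated free algebras are the $A\times\Gamma_K$ with $K$ finite. Let $\mathcal T_A$ be their category.

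In the fibre $\mathsf{Net}_{\infty,A}$, Lemma 4.2 and Proposition 4.3 give
$$\mathrm{Map}(A\times\Gamma_K,G)\simeq\prod_\kappa G(x_\kappa).$$
Sifted colimits in this fibre are computed objectwise. So $\mathcal T_A$ is a full subcategory of compact projective objects, and its inclusion preserves finite coproducts. These objects detect equivalences, since $G(u)\simeq A$ for invertible $u$. By (A6), $\mathsf{Net}_{\infty,A}\simeq\mathcal P_\Sigma(\mathcal T_A)$, and realization is a localization on the fibre over $A$.

Now let $h\colon A'\to A$ be a homomorphism and let $G$ be a simplicial model with scalars $A$. Define $h^*G$ to agree with $G$ on positive objects and to be $A'$ on invertible ones. The map $h^*G\to G$ is cartesian in $\mathsf{sNet}^\delta$.

Its realization is also cartesian. Indeed, the required condition on mapping spaces holds for all test objects $A''\times\Gamma_K$, by Lemma 4.2 and Proposition 4.3. It is stable under sifted colimits of test objects within a fibre, and these objects generate each fibre.

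So both sides are cartesian fibrations over commutative monoids, and realization preserves cartesian arrows. It is a localization by (A4).

Finally, consider an arrow $|G'|\to|G|$ over $h$. We may take $G'$ cofibrant and $G$ fibrant in their respective fibres. The arrow factors through a vertical arrow $|G'|\to|h^*G|$. This is represented by a simplicial map, since $h^*G$ is fibrant. ∎

**Corollary 5.2.** *The functor $(G,W)\mapsto L(|G|,W)$ is a localization $\mathsf{sNet}^{\delta,+}\to\mathsf{Net}_\infty^\delta$.*

*Proof.* Forgetting the marking is a cartesian fibration, with lifts given by preimages. The functor $\mathsf{sNet}^{\delta,+}\to\mathsf{Net}^{\delta,+}_\infty$ is the pullback of realization along this fibration, so it is a localization by (A4). By Proposition 5.1, it is also essentially surjective on arrows.

By Section 3, $L\colon\mathsf{Net}^{\delta,+}_\infty\to\mathsf{Net}^\delta_\infty$ has a fully faithful right adjoint, so it too is a localization. Every arrow it inverts lifts, up to equivalence, to $\mathsf{sNet}^{\delta,+}$. Hence the composite is a localization. ∎

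## 6 Constructing Ordinary Network Models

We now remove the simplicial direction. The idea is to give each vertex its own contractible parameter space, so that constructions on disjoint sets of vertices commute strictly. Put
$$D=\prod_{q\ge1}(\Delta^q)^{\mathbb N}.$$
For a set $V$ and a simplicial monoid $H$, let $E(V,H)$ be the simplicial monoid of right $H$-equivariant self-maps of $D^V\times H$. Such a map is a pair $(f,a)$, acting by $(d,h)\mapsto(f(d),a(d)h)$. Left multiplication gives a homomorphism $H\to E(V,H)$.

Discrete monoids of self-maps of a contractible object appear in Segal's work [Se]. The proof of the second assertion below adapts a cylinder argument of Dwyer and Kan [DK2]; see also [Hi2, §1.4].

**Lemma 6.1.** *Let $V$ be nonempty and put $E=E(V,H)$. Then $H\to E$ is a weak equivalence. For a submonoid $W\subseteq\pi_0E$ with preimages $W_q\subseteq E_q$, the map $E_0[W_0^{-1}]\to|E|[W^{-1}]$ is an equivalence.*

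*Proof.* The simplicial set $T=D^V$ is the nerve of a poset with a least element, so it is simplicially contractible. As a simplicial set, $E=T^T\times H^T$. This proves the first assertion. It also shows that the component of $(f,a)$ is the component of $H$ containing the image of $a$.

Fix $q$. An element of $E_q$ is an equivariant map $m\colon T\times\Delta^q\times H\to T\times H$. Let $\widehat m$ be the corresponding self-map of $T\times\Delta^q\times H$ over $\Delta^q$. The product in $E_q$ is $m\cdot m'=m\widehat{m'}$.

Let $p\colon T\times\Delta^q\times H\to T\times H$ be the projection. Since $V$ is nonempty, there is an isomorphism $T\times\Delta^q\cong T$. Let $\theta$ be its product with $1_H$. Define homomorphisms
$$\sigma\colon E_0\to E_q,\quad\sigma(m)=mp,\qquad\qquad\rho\colon E_q\to E_0,\quad\rho(m)=\theta\widehat m\theta^{-1}.$$
The first is the degeneracy, and both commute with the maps to $\pi_0H$.

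The elements $\varepsilon=p\theta^{-1}\in E_0$ and $\eta=\theta\in E_q$ lie over $1\in\pi_0H$, so they are marked. From $p\widehat m=m$ we obtain
$$\varepsilon\cdot\rho\sigma(m)=m\cdot\varepsilon\quad(m\in E_0),\qquad\sigma\rho(m)\cdot\eta=\eta\cdot m\quad(m\in E_q).$$
Thus $\varepsilon$ and $\eta$ are natural transformations between functors of one-object categories, and they become invertible after localization. So $\sigma$ induces an equivalence $E_0[W_0^{-1}]\simeq E_q[W_q^{-1}]$.

The simplicial object $q\mapsto E_q[W_q^{-1}]$ is therefore essentially constant. Its colimit is $|E|[W^{-1}]$, by the universal property of localization. ∎

**Proposition 6.2.** *The inclusion $\mathsf{Net}^+\to\mathsf{sNet}^{\delta,+}$ becomes an equivalence after inverting, on both sides, the maps inverted by $L|-|$.*

*Proof.* For a marked simplicial model $(G,W)$, put
$$EG(y)=E(V(y),G(y)).$$
By Lemma 2.5, an embedding $j\colon x\to y$ exhibits $D^{V(x)}$ as a direct factor of $D^{V(y)}$, with projection $\mathrm{pr}$. Define
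$$j_*(f,a)=(f\times1,\ G(j)\circ a\circ\mathrm{pr}).$$
This is a homomorphism and is functorial in $j$.

Disjoint embeddings use disjoint sets of coordinates, by Lemma 2.5, and their images in $G(y)$ commute. So their images in $EG(y)$ commute. By Lemma 2.1, $EG$ is a simplicial network model. For invertible $y$, the set $V(y)$ is empty and $EG(y)=G(y)$ is constant.

Mark $EG$ by $W\subseteq\pi_0G=\pi_0EG$. Let $RG=(EG)_0$, an ordinary network model, and mark it by the preimage of $W$. By Lemma 6.1, both natural maps
$$G\longrightarrow EG\longleftarrow RG$$
are inverted by $L|-|$. In particular $R$ preserves such maps.

If $G$ is an ordinary model, the first map factors through a natural weak equivalence $G\to RG$ in $\mathsf{Net}^+$. So $R$ induces an inverse to the inclusion. ∎

Corollary 5.2 and Proposition 6.2 prove (a)⇒(b) in Theorem 1.1.

## 7 Necessity of the Kneser Conditions

Now let $\mathcal X$ be any small symmetric monoidal groupoid. We need a way to isolate graded pieces of a Segal equivalence.

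Let $P\subseteq\mathbb Z^n$ be convex for the product order. Sending $p\le p'$ to $p'-p$ gives a map from the nerve of the poset $P$ to the nerve of the monoid $\mathbb N^n$. For a simplicial space $Z$ over $N(\mathbb N^n)$, let $Z_P$ be its pullback along this map.

**Lemma 7.1.** *The functor $Z\mapsto Z_P$ preserves Segal equivalences.*

*Proof.* It preserves colimits. By (A5), it suffices to treat the spine of a simplex $\Delta^q\to N(\mathbb N^n)$, with edge weights $d_1,\dots,d_q$.

For $c\in\mathbb Z^n$, the indices $i$ with $c+d_1+\dots+d_i\in P$ form an interval, by convexity. The pullback of $\Delta^q$ is the disjoint union, over all $c$, of the simplices on these intervals. The pullback of the spine is the disjoint union of their spines. ∎

*Proof of (c)⇒(a).* We proceed in four steps.

**Free models are discrete.** By (c), we may write $\Phi_K\simeq L(F,W)$. Each monoid $\pi_0\Phi_K(y)=\Gamma_K(y)$ is generated by the image of $F(y)$ together with some units. Trace monoids have no nontrivial units, so $F\to\Gamma_K$ is surjective.

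Lifting the generators gives a map $\Gamma_K\to F$. The composite $\Phi_K\to\Gamma_K\to F\to\Phi_K$ fixes the generators up to homotopy, so it is homotopic to the identity. Thus $\Phi_K$ is a retract of a discrete model, and $\Phi_K\simeq\Gamma_K$. In other words,
$$Z_K(y)\longrightarrow N\Gamma_K(y) \tag{3}$$
is a Segal equivalence.

Take $K=\{1,\dots,n\}$, with arbitrary positive objects $x_1,\dots,x_n$. Counting the letters of each kind makes (3) a map over $N(\mathbb N^n)$.

**Condition (K1).** Take $n=1$ and $P=\{0,1\}$. By (2), $Z_K(y)_P$ is the Segal space with two objects, mapping space $U(x_1,y)$ from the first to the second, and no other nonidentity arrows. By Lemma 7.1 it is Segal equivalent, hence equivalent, to the levelwise discrete Segal space $(N\Gamma_K(y))_P$. So $U(x_1,y)$ is discrete.

**Condition (K2).** Take $n\ge2$ and $P=\{0,1\}^n$, with least element $\mathbf 0$ and greatest element $\mathbf 1$. Let $\mathrm{gr}\,Z$ be the cofibre of
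$$Z_{P\setminus\mathbf 0}\amalg_{Z_{P\setminus\{\mathbf 0,\mathbf 1\}}}Z_{P\setminus\mathbf 1}\longrightarrow Z_P.$$
Away from the basepoint, it consists of the simplices of $Z$ of total weight $\mathbf 1$. By Lemma 7.1 and (A5), $|\mathrm{gr}(-)|$ inverts Segal equivalences.

Let $\Sigma=(\Delta^1/\partial\Delta^1)^{\wedge n}$, a simplicial $n$-sphere. Let $J$ be the set of pairwise disjoint tuples of embeddings $(x_i\to y)_{i=1}^n$. Then
$$\mathrm{gr}\,Z_K(y)\simeq U(x_1\otimes\dots\otimes x_n,y)_+\wedge\Sigma,\qquad\mathrm{gr}\,\mathrm{Cl}(\Gamma_K(y))=J_+\wedge\Sigma.$$
For the first formula, multiplying the $n$ generating edges gives a map $U(x_1\otimes\dots\otimes x_n,y)\times(\Delta^1)^n\to Z_K(y)$. Formula (2) shows that it induces the stated equivalence in each degree.

After applying $\mathrm{gr}$, the map (3) factors through $J_+\wedge\Sigma$ by taking restrictions of embeddings. Lemma 4.1 now shows that
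$$U(x_1\otimes\dots\otimes x_n,y)\longrightarrow J$$
is a homology isomorphism. So it is bijective on components, which is (K2).

**Condition (K3).** Choose a simplicial abelian group $H$ with $\pi_1H\ne0$. Let $G(y)=H$ for positive $y$ and $G(y)=0$ otherwise. Let embeddings between positive objects act as identities. By Lemma 2.1 this is a simplicial network model, and by (c) we have $|G|\simeq L(F,W)$ for some marked network model $(F,W)$.

Suppose that $j\colon x\to y$ has positive domain and is disjoint from itself. Then $j_*\colon F(x)\to F(y)$ has commutative image. The induced map on localizations factors through a localization of that image, which is discrete by (A4). But this map is equivalent to the identity of $|H|$, a contradiction. ∎

Together with Example 2.3, this completes the proof of Theorem 1.1.

## 8 Examples

Marking every network gives a multiplicative form of McDuff's theorem.

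**Corollary 8.1.** *Let $\mathcal X$ be Kneser. Taking classifying spaces is a localization from $\mathsf{Net}$ to the ∞-category of lax symmetric monoidal functors from $\mathcal X$ to pointed connected spaces whose value at $I$ is aspherical.*

*Proof.* Taking loop spaces identifies the target with the objectwise grouplike objects of $\mathsf{Net}_\infty^\delta$. By Lemma 3.1, group completion is a reflection onto these objects. Its composite with realization is a localization, by both assertions of Proposition 5.1. The proof of Proposition 6.2 applies unchanged, since $E$ and $R$ preserve full markings. ∎

**Example 8.2 (Infinite loop spaces).** Let $M$ be any $E_\infty$-monoid. The arrow $1\to M$ defines a lax symmetric monoidal functor from the cocartesian category $(\{0<1\},\max)$ to $\mathsf{Mon}_\infty$ [HA, 2.4.3.18]. Precomposing with $n\mapsto\min(n,1)$ gives an ∞-network model on $\mathsf S(1)$ with contractible scalars.

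So there is an ordinary one-colored marked network model with
$$F(n)[W(n)^{-1}]\simeq M\qquad\text{for all }n\ge1,$$
in which disjoint union induces the multiplication of $M$. Likewise, by Corollary 8.1, every connected infinite loop space is the classifying space of all the monoids $F(n)$, $n\ge1$, of a single network model.

**Example 8.3 (The empty network).** The restriction $n\ge1$ is essential. By Lemma 3.1, the constant ∞-network model with value the circle group is not the localization of any marked network model.

## Appendix: Background Results

**(A1) Algebras.** $\mathrm{Alg}(\mathcal D)$ is a full subcategory of $\mathrm{Fun}(\mathcal X^\otimes,\mathcal D)$ defined by finite product conditions [HA, 2.4.1.7]. So product-preserving functors, and adjunctions between such functors, pass to $\mathrm{Alg}$. Also $\mathrm{Alg}(\mathsf{sSpc})=\mathrm{Fun}(\Delta^{\mathrm{op}},\mathrm{Alg}(\mathsf{Spc}))$, and sifted colimits in $\mathsf{Net}_\infty$ are computed on underlying spaces.

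**(A2) Day convolution.** $\mathrm{Alg}(\mathsf{Spc})$ is the ∞-category of commutative algebras for Day convolution on $\mathrm{Fun}(\mathcal X,\mathsf{Spc})$ [Gl]. Convolution preserves colimits in each variable, and $x\mapsto\mathcal X(x,-)$ is symmetric monoidal. Coproducts of algebras are convolutions, and $\mathrm{Sym}\,Y=\coprod_n(Y^{\otimes n})_{hS_n}$ [HA, 3.2.4.7, 3.1.3.14].

**(A3) The Grothendieck construction.** Since $\mathcal X$ is a groupoid, monoidal unstraightening identifies $\mathrm{Alg}(\mathsf{Cat}_\infty)$ with symmetric monoidal ∞-categories over $\mathcal X$ [Hi1, A.2.1; Ra, §2]. Delooping identifies $\mathsf{Mon}_\infty$ with pointed ∞-categories whose basepoint is essentially surjective [GH, §6.3].

**(A4) Localization.**

- Localization of ∞-categories at wide subcategories preserves finite products [HA, 4.1.7.2].
- A localization admitting a calculus of fractions has discrete mapping spaces [DK1, §7]. This applies to any submonoid of a commutative monoid.
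- Suppose a map of cartesian fibrations preserves cartesian arrows, and is a localization on the bases and on each fibre. Then it is the localization at the inverted vertical arrows and the cartesian lifts of the inverted base arrows [Hi2, 2.1.4; Ker, §6.3.4].

**(A5) Segal spaces.** Segal spaces are reflective in $\mathsf{sSpc}$, and the reflector preserves finite products [Re, Thm. 7.1]. The maps it inverts are the **Segal equivalences**. They form the strongly saturated class generated by spine inclusions, and the same holds in the slice over a Segal space. In particular, they are equivalences on $0$-simplices and on realizations.

**(A6) Varieties.** Let $\mathcal T$ be the category of finitely generated free algebras of a many-sorted variety. Let $\mathcal P_\Sigma(\mathcal T)$ consist of the product-preserving functors $\mathcal T^{\mathrm{op}}\to\mathsf{Spc}$.

Simplicial algebras have a model structure whose weak equivalences and fibrations are detected on underlying simplicial sets. Realization exhibits $\mathcal P_\Sigma(\mathcal T)$ as its localization. This is due to Quillen, Badzioch and Bergner; see [HTT, §5.5.9].

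Suppose $\mathcal T$ embeds fully in an ∞-category $\mathcal E$ with sifted colimits, preserving finite coproducts and with compact projective image. Then $\mathcal P_\Sigma(\mathcal T)\to\mathcal E$ is fully faithful [HTT, 5.5.8.22]. If $\mathcal T$ detects equivalences, the right adjoint is conservative, so this functor is an equivalence.
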